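\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theor}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\title{Isometric affine actions of wreath products on $L^p$ spaces and mean width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand\contentsname{Table of contents}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Arnt's theorem on property $PL^p$ for permutational wreath products, valid for every $p\geq 1$. The case $p=2$ is the theorem of Cornulier, Stalder and Valette on the Haagerup property, which we do not assume. The proof uses no walls, median spaces or labelled partitions. It rests on one observation: the mean width of the set on which two lamplighter configurations differ is an average of kernels satisfying the ultrametric inequality.
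\end{abstract}

\section{Introduction}

Let $1\leq p<\infty$. A countable group has \emph{property $PL^p$} when it acts properly by affine isometries on some $L^p$ space. For $p=2$ this is the \emph{Haagerup property}. For large $p$ it is a weaker condition: by a theorem of Yu \cite{Yu}, each hyperbolic group has property $PL^p$ for some $p$, even if it has property (T).

Cornulier, Stalder and Valette showed in \cite{CSV} that a wreath product of two Haagerup groups is Haagerup. In \cite[Theorem 3]{Arn}, Arnt extended this to lamp groups with property $PL^p$, for $p>1$ and $p\neq 4,6,8,\dots$. The purpose of this paper is to give a direct proof of his theorem, in the following form.

\begin{theor}\label{main}
Let $p\geq 1$, let $G,H$ be countable groups and let $I$ be a non-empty countable $G$-set with a proper $G$-invariant conditionally negative definite kernel. If $G$ is Haagerup and $H$ has property $PL^p$, then $H\wr_I G$ has property $PL^p$.
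\end{theor}

For $I=G/L$, the hypothesis on $I$ says exactly that $L$ is co-Haagerup in $G$, so Theorem \ref{main} contains Arnt's statement.

The difficulty is to find an action which detects that a lamp is lit far from the origin. In \cite{CSV} this takes two steps. First, the kernel on $I$ is converted into a $G$-invariant structure of measured walls, following Robertson and Steger (\cite{RS}, \cite[Proposition 2.8]{CSV}). Second, this structure is lifted to the wreath product (\cite[Theorem 4.2]{CSV}). Arnt quotes the outcome, carries it through his constructions of spaces with labelled partitions, and returns to $L^p$ spaces by Hardin's extension theorem \cite{Har}. Other proofs in the Haagerup case are due to Li \cite{Li}, with cut measures and Lamperti's theorem, and to Genevois \cite{Gen}, with median spaces. The shortest one we know, and the closest to ours, is Cornulier's \cite[Lemma 3.4]{Cor}. It replaces the second step by a direct verification on kernels, but still quotes the first.

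Our proof needs neither step. Use the kernel to map $I$ to a Hilbert space, fix $o\in I$, and put
\[
D\big((w,g),(w',g')\big)=\text{mean width of }\ \{go,g'o\}\cup\{i\in I\mid w_i\neq w'_i\}.
\]
This kernel is invariant, because the mean width of a finite set depends only on the distances between its points. It detects distant lamps, because mean width dominates a fixed multiple of the diameter. Finally, it is conditionally negative definite: mean width is an average of maxima of linear forms, and each of these maxima satisfies the ultrametric inequality.

The set appearing in this formula and the use of equivalence relations come from \cite[Sections 3 and 4]{CSV}. In fact, $2D$ is one of the wall distances considered there (Remark \ref{walls}). Our contribution is to write it as an expected maximum, which makes the three properties immediate and the construction of invariant walls unnecessary. The passage from kernels to $L^p$ spaces is the classical Gaussian one. Using it instead of Hardin's theorem is what removes the restriction on $p$.

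The proof occupies Sections \ref{prelim} to \ref{wreath}. Besides basic facts on Gaussian variables, the only result it quotes is the Hilbert space description of conditionally negative definite kernels. Section \ref{other} is independent of it. There we record, for completeness, short proofs of the two other theorems in the introduction of \cite{Arn}, following Arnt and Pillon \cite{Pil}.

\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{Isometric affine actions and kernels}

Banach spaces are over $\K=\R$ or $\C$. An isometric affine action of a group $\G$ has the form $\alpha(\g)\xi=\pi(\g)\xi+b(\g)$, where $\pi$ is a linear isometric representation and $b$ is a \emph{cocycle}, that is, $b(\g\eta)=\pi(\g)b(\eta)+b(\g)$. For discrete $\G$, the action is \emph{proper} if $\{\g\mid \|b(\g)\|\leq R\}$ is finite for every $R$. A countable $\ell^p$-sum of $L^p$ spaces is the $L^p$ space of the disjoint union of the underlying measure spaces.

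\begin{df}
A symmetric kernel $\kappa:Y\times Y\to\R$ vanishing on the diagonal is \emph{conditionally negative definite} if $\sum_{x,y}c_xc_y\kappa(x,y)\leq 0$ for every finitely supported $c:Y\to\R$ with $\sum_y c_y=0$. It is \emph{proper} if all the sets $\{y\mid\kappa(x,y)\leq R\}$ are finite.
\end{df}

The conditionally negative definite kernels are exactly the kernels $\|v_x-v_y\|^2$, where $y\mapsto v_y$ is a map to a real Hilbert space \cite[Section C.2]{BHV}. In particular, a Haagerup group carries a proper left-invariant one, namely $\|b(g)-b(g')\|^2$.

\subsection{Gaussian processes}

Let $\kappa$ be a conditionally negative definite kernel on a countable set $Y$. Take the vectors $v_y$ in $\ell^2$, and put $X_y=\sum_n v_y(n)N_n$, where the $N_n$ are independent standard normal variables. Then $(X_y)$ is a centred Gaussian process with $\E(X_x-X_y)^2=\kappa(x,y)$; we say that it is \emph{associated with $\kappa$}. The covariance of $X_x-X_z$ and $X_y-X_z$ is $\frac12(\kappa(x,z)+\kappa(y,z)-\kappa(x,y))$, and covariances determine the law of a centred Gaussian process. So, for every permutation $g$ of $Y$ preserving $\kappa$ and every $z\in Y$,
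\begin{equation}\label{law}
(X_{gy}-X_{gz})_{y\in Y}\quad\text{and}\quad (X_y-X_z)_{y\in Y}\quad\text{have the same law.}
\end{equation}

The next lemma is classical; see for instance \cite[Proposition 3.1]{MS}.

\begin{lem}\label{toLp}
Let $p\geq1$ and let $\kappa$ be a left-invariant conditionally negative definite kernel on a countable group $\G$. Then $\G$ has an isometric affine action on an $L^p$ space whose cocycle satisfies $\|b(\g)\|_p^p=C_p\,\kappa(e,\g)^{p/2}$, where $C_p=\E|N_1|^p>0$.
\end{lem}

\begin{proof}
Let $(X_\eta)$ be associated with $\kappa$, and let $\mu$ be the law of $(X_\eta-X_e)_{\eta\in\G}$ on $\{x\in\R^\G\mid x(e)=0\}$. Define $(T_\g x)(\eta)=x(\g\eta)-x(\g)$. Then $T_e=\mathrm{id}$ and $T_{\g\g'}=T_{\g'}\circ T_\g$, and each $T_\g$ preserves $\mu$ by \eqref{law}. Thus $\pi(\g)f=f\circ T_\g$ is an isometric representation on $L^p(\mu)$. The coordinate functions $b(\g):x\mapsto x(\g)$ satisfy $\pi(\g)b(\eta)=b(\g\eta)-b(\g)$, and $b(\g)$ is a centred Gaussian variable of variance $\kappa(e,\g)$.
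\end{proof}

\section{Mean width and the ultrametric inequality}\label{width}

\subsection{Mean width}

Let $I$ be a countable $G$-set with a $G$-invariant conditionally negative definite kernel $\kappa$, and let $(X_i)_{i\in I}$ be an associated Gaussian process.

\begin{df}
The (Gaussian) \emph{mean width} of a non-empty finite set $S\subset I$ is
\[ m(S)=\E\max_{j\in S}X_j .\]
\end{df}

\begin{lem}\label{mw}
Let $S\subset I$ be finite, $i,j\in S$ and $g\in G$. Then
\[ m(\{i\})=0,\qquad m(gS)=m(S),\qquad m(S)\geq\sqrt{\kappa(i,j)/(2\pi)}. \]
\end{lem}

\begin{proof}
The process is centred, so $m(S)=\E\max_{k\in S}(X_k-X_i)$. This gives the first equality and, by \eqref{law}, the second. It also gives $m(S)\geq \E\max(0,X_j-X_i)=\sqrt{\kappa(i,j)/(2\pi)}$.
\end{proof}

\subsection{The ultrametric inequality}

It is well known that ultrametrics are conditionally negative definite. The argument needs neither positivity nor vanishing on the diagonal.

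\begin{lem}\label{ultra}
Let $Y$ be a finite set and let $u:Y\times Y\to\R$ be symmetric, with $u(x,z)\leq\max(u(x,y),u(y,z))$ for all $x,y,z$. If $c:Y\to\R$ has sum zero, then $\sum_{x,y}c_xc_yu(x,y)\leq0$.
\end{lem}

\begin{proof}
For each $t\in\R$, the relation $u(x,y)\leq t$ is symmetric and transitive, so it is an equivalence relation on a subset of $Y$. Summing over its classes $A$, we get
\[ \sum_{x,y}c_xc_y\mathbf 1_{\{u(x,y)\leq t\}}=\sum_A\Big(\sum_{x\in A}c_x\Big)^2\geq0 .\]
Integrating over $t\leq M=\max u$ gives $\sum_{x,y}c_xc_y(M-u(x,y))\geq0$. The term in $M$ vanishes because $c$ has sum zero.
\end{proof}

\section{Wreath products and property $PL^p$}\label{wreath}

\subsection{A kernel on the permutational wreath product}

We keep the notation of Section \ref{width} and fix $o\in I$.

\begin{df}
Let $W$ be the group of maps $w:I\to H$ for which $\supp(w)=\{i\mid w_i\neq e\}$ is finite. The \emph{permutational wreath product} $\G=H\wr_IG$ is the set $W\times G$ with the law
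\[ (w,g)(w',g')=\big((w_i\,w'_{g^{-1}i})_{i\in I},\;gg'\big). \]
For $\g=(w,g)$ and $\g'=(w',g')$, we put
\[ S(\g,\g')=\{go,g'o\}\cup\{i\in I\mid w_i\neq w'_i\},\qquad D(\g,\g')=m\big(S(\g,\g')\big). \]
\end{df}

\begin{prop}\label{key}
The kernel $D$ is left-invariant and conditionally negative definite. For $\g=(w,g)$ and $j\in\supp(w)$, we have $\kappa(o,j)\leq 2\pi D(e,\g)^2$.
\end{prop}

\begin{proof}
The set $S(\g,\g')$ is symmetric in $\g$ and $\g'$, and is a singleton when $\g=\g'$. Multiplying $\g$ and $\g'$ on the left by $(w_0,g_0)$ replaces it by $g_0S(\g,\g')$. Moreover, $S(e,\g)$ contains $\{o\}\cup\supp(w)$. By Lemma \ref{mw}, $D$ is therefore symmetric, zero on the diagonal and left-invariant, and it satisfies the stated inequality.

If $w_i\neq w''_i$, then $w_i\neq w'_i$ or $w'_i\neq w''_i$. Hence
\[ S(\g,\g'')\subset S(\g,\g')\cup S(\g',\g''). \]
So, for every value of the process, the kernel $u(\g,\g')=\max_{j\in S(\g,\g')}X_j$ satisfies the hypothesis of Lemma \ref{ultra} on each finite subset of $\G$. For finitely supported $c:\G\to\R$ of sum zero, we conclude that
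\[ \sum_{\g,\g'}c_\g c_{\g'}D(\g,\g')=\E\sum_{\g,\g'}c_\g c_{\g'}u(\g,\g')\leq 0. \qedhere\]
\end{proof}

\subsection{The proper action}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be the given proper kernel on $I$, and let $\kappa_G$ be a proper left-invariant conditionally negative definite kernel on $G$. By Proposition \ref{key}, Lemma \ref{toLp} applies to the kernel $D(\g,\g')+\kappa_G(g,g')$ on $\G$. This gives a first action of $\G$ on an $L^p$ space.

Next, let $\alpha$ be a proper isometric affine action of $H$ on an $L^p$ space $E$, with cocycle $\beta$. Then $\G$ acts by affine isometries on $\ell^p(I,E)$ by
\[ \big((w,g)\xi\big)_i=\alpha(w_i)\,\xi_{g^{-1}i}. \]
This is well defined because $\alpha(w_i)$ is the identity for all but finitely many $i$.

The $\ell^p$-sum of the two actions is an action on an $L^p$ space, and its cocycle satisfies, for $\g=(w,g)$,
\[ \|b(\g)\|_p^p=C_p\big(D(e,\g)+\kappa_G(e,g)\big)^{p/2}+\sum_{i\in I}\|\beta(w_i)\|_p^p. \]
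A bound on $\|b(\g)\|_p$ therefore confines $g$ to a finite subset of $G$, and all the $w_i$ to one finite subset of $H$. By Proposition \ref{key} and the properness of $\kappa$, it also confines $\supp(w)$ to a finite subset of $I$. Only finitely many $\g$ satisfy these three conditions, so the action is proper.
\end{proof}

\begin{rmq}\label{walls}
To compare with \cite{CSV}, regard the sets $\{j\mid X_j>t\}$ as half-spaces of $I$, with $t$ distributed according to Lebesgue measure. Those which cut a finite set $S$ have total measure $\E(\max_S X_j-\min_S X_j)=2m(S)$. Thus $2D$ is the distance that \cite[Theorem 4.2]{CSV} attaches to these walls, pulled back to $\G$. This interpretation was not used above.
\end{rmq}

\section{Labelled partitions and amalgamated free products}\label{other}

\subsection{Labelled partitions and isometric affine actions}

We recall the definitions of \cite{Arn}. A \emph{space with labelled partitions} $(X,\cP,F(\cP))$ consists of a set $X$, a set $\cP$ of functions $X\to\K$, and a Banach space $F(\cP)$ of functions on $\cP$, taken modulo those of semi-norm zero. This space must contain $c(x,y):f\mapsto f(x)-f(y)$ for all $x,y\in X$. One puts $d(x,y)=\|c(x,y)\|$.

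An action of $G$ on $X$ is \emph{by automorphisms} if, for each $g$, the map $\Phi_g:f\mapsto f\circ g$ preserves $\cP$ and $\xi\mapsto\xi\circ\Phi_g$ is an isometry of $F(\cP)$. An isometric action of a topological group, on $(X,d)$ or on a Banach space, is \emph{continuous} if its orbit maps are continuous. It is \emph{proper} if the sets $\{g\mid d(gx,x)\leq R\}$ are relatively compact.

The following is \cite[Theorem 1]{Arn}. The constructions are Arnt's, written without passing through pull-backs.

\begin{theo}
Let $G$ be a topological group.
\begin{enumerate}
\item A continuous isometric affine action of $G$ on a Banach space $B$ yields a space with labelled partitions $(G,\cP,F(\cP))$, with $F(\cP)$ linearly isometric to a closed subspace of $B$, on which left translation is a continuous action by automorphisms.
\item A continuous action of $G$ by automorphisms on $(X,\cP,F(\cP))$ yields a continuous isometric affine action on a closed subspace of $F(\cP)$.
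\end{enumerate}
In both cases the new action is proper if the given one is.
\end{theo}

\begin{proof}
1. Let the action be given by $(\pi,b)$. The closed span $B_0$ of $b(G)$ is $\pi$-invariant, since $\pi(g)b(h)=b(gh)-b(g)$. Put $\cP=\{\lambda\circ b+k\mid \lambda\in B_0^*,\ k\in\K\}$. The function $\lambda\circ b+k$ determines $k$, its value at $e$, and then $\lambda$. So each $v\in B_0$ defines a function $\hat v(\lambda\circ b+k)=\lambda(v)$ on $\cP$. The linear map $v\mapsto\hat v$ is injective by the Hahn--Banach theorem. Let $F(\cP)$ be its image, with $\|\hat v\|=\|v\|$. Then $c(g,h)=\widehat{b(g)}-\widehat{b(h)}$ lies in $F(\cP)$, and
\[ \Phi_g(\lambda\circ b+k)=(\lambda\circ\pi(g))\circ b+\lambda(b(g))+k,\qquad \hat v\circ\Phi_g=\widehat{\pi(g)v}. \]
Hence $G$ acts by automorphisms. Continuity and properness follow from $d(g,h)=\|b(g)-b(h)\|$.

2. The formula $\pi(g)\xi=\xi\circ\Phi_g$ defines an isometric representation with $\pi(g)c(x,y)=c(gx,gy)$. It preserves the closed span $B$ of the $c(x,y)$. Since $\|c(x,y)-c(x',y')\|\leq d(x,x')+d(y,y')$, the orbit map of each $c(x,y)$ is continuous. By linearity and density, so is that of each vector of $B$. Fix $x_0\in X$. The identity $c(x,z)=c(x,y)+c(y,z)$ shows that the continuous map $b(g)=c(gx_0,x_0)$ is a cocycle, and $\|b(g)\|=d(gx_0,x_0)$.
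\end{proof}

\subsection{Amalgamated free products}

The last result is \cite[Theorem 4]{Arn}, here for every $p\geq1$. As reported in \cite{Arn}, the approach by induced representations is due to Pillon \cite{Pil}.

\begin{theo}
Let $p\geq1$ and let $G_1,G_2$ be countable groups with a common finite subgroup $F$. Then $\G=G_1*_FG_2$ has property $PL^p$ if and only if both factors do.
\end{theo}

\begin{proof}
Property $PL^p$ passes to subgroups. Conversely, let $G_k$ act properly on an $L^p$ space $E_k$, with cocycle $\beta_k$. After moving the origin to the barycentre of an $F$-orbit, $\beta_k$ vanishes on $F$. After adding the summand $\ell^p(G_k/F)$ with cocycle $s\mapsto\delta_{sF}-\delta_F$, we also have $\|\beta_k(s)\|\geq1$ for $s\notin F$.

Induce the linear representation $E_k$ to $\G$. The induced space $V_k$ is the $\ell^p$-sum of the translates $\g E_k$, indexed by $\g G_k\in\G/G_k$. Let $\pi$ be the representation of $\G$ on the $\ell^p$-sum of $V_1$ and $V_2$. The affine actions $\xi\mapsto\pi(s)\xi+\beta_k(s)$ of $G_1$ and $G_2$ agree on $F$, so they extend to an action of $\G$. Call its cocycle $b$.

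Write $\g\notin F$ as $s_1\cdots s_n$, with $s_r\in G_{k_r}\smallsetminus F$ and $k_r\neq k_{r+1}$. Then
\[ b(\g)=\sum_{r=1}^n\pi(s_1\cdots s_{r-1})\beta_{k_r}(s_r). \]
The $r$-th term lies in the summand of $V_{k_r}$ indexed by $s_1\cdots s_{r-1}G_{k_r}$. These summands are distinct. Indeed, if $r<r'$ and $k_r=k_{r'}$, then $s_r\cdots s_{r'-1}$ is a reduced word of length at least $2$, so it is not in $G_{k_r}$ by the normal form theorem. Hence $\|b(\g)\|^p=\sum_r\|\beta_{k_r}(s_r)\|^p\geq n$. A bound on $\|b(\g)\|$ thus bounds $n$ and confines the $s_r$ to a finite set, so the action is proper.
\end{proof}

\end{document}
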